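\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H^3}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[An infinite book of pants]{An infinite book of pants that is not homotopy equivalent to any hyperbolic 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\head{Abstract:} We give a short proof of Cremaschi's theorem that a locally hyperbolic 3-manifold without divisible elements need not have the homotopy type of a hyperbolic 3-manifold. The example is a solid torus with infinitely many thickened pairs of pants attached, and the obstruction is a computation with $2\times2$ matrices.\par}

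\section*{Introduction}

A hyperbolic 3-manifold is locally hyperbolic and its fundamental group has no divisible elements. Agol asked whether these two conditions suffice for hyperbolization. Cremaschi showed in \cite{C1} that they do not, and in \cite{C2} that they do not suffice even up to homotopy equivalence; see also \cite{C3}. Here we give a simpler proof of the second result:

\begin{Theorem*}
There is an orientable, locally hyperbolic 3-manifold $M$ such that $\pi_1(M)$ has no divisible elements and no complete hyperbolic 3-manifold is homotopy equivalent to $M$.
\end{Theorem*}

From \cite{C1,C2} we take the idea of passing infinitely many surfaces through one curve $\gamma$ and showing that $\gamma$ can be neither loxodromic nor parabolic. We use a different manifold, in which both steps are trace computations. Our surfaces are pairs of pants with all three boundary curves homotopic to $\gamma$, so their traces are controlled by the trace of $\gamma$. This rules out a loxodromic. Moreover, $\gamma$ has a cube root, and this rules out a parabolic, which is the long step in \cite{C2}.

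The proof in \cite{C2} uses Johannson's theory of homotopy equivalences, least area surfaces, simplicial hyperbolic surfaces, Shalen's theorem on divisibility, and the Tameness and Geometrization Theorems. These are not needed here. Our only deep input, also used in \cite{C2}, is Thurston's hyperbolization of compact manifolds with boundary. The example in \cite{C2} also covers a closed manifold and has an exhaustion with boundaries of bounded genus. These features are not part of the Theorem, and we do not claim them for $M$.

Several ingredients are classical. Finite books of $I$-bundles are studied in \cite{CS,AC}. The parabolic computation is the one behind the rigidity of thrice-punctured spheres \cite{Ad}, \cite[\S2]{Ag}. The cube root is suggested by the familiar fact that the parabolic annuli of a pared manifold are primitive. Analysing a cover one piece at a time goes back to Simon \cite{Si}, and Lemma \ref{collars} is a version of Brown's monotone union argument \cite{Br}.

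\head{Notation:} For spaces, $\cong$ means homeomorphic, and $\Int N=N\setminus\partial N$. Elements of $\mathrm{PSL}_2(\C)=\Isom^+(\bH)$ are written as matrices of determinant one, so traces are defined up to sign.

\section{Background}

This section collects the standard material that we need; see \cite{He} for 3-manifolds and \cite{Se,SW} for groups acting on trees.

\begin{defin}
A \emph{hyperbolic 3-manifold} is a quotient of $\bH$ by a discrete subgroup of $\Isom(\bH)$ acting freely; it may be non-orientable. A 3-manifold is \emph{hyperbolizable} if its interior is homeomorphic to such a quotient. It is \emph{locally hyperbolic} if all its connected covers with finitely generated fundamental group are hyperbolizable.
\end{defin}

\begin{defin}
An element $g\neq1$ of a group is \emph{divisible} if it is an $n$-th power for infinitely many $n$.
\end{defin}

Excluding such elements also excludes non-trivial elements with roots of all orders, and non-trivial divisible subgroups.

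\begin{thm}[Thurston \cite{Th,Ka}]\label{thurston}
A compact, connected, orientable, irreducible 3-manifold with non-empty boundary is hyperbolizable if its fundamental group does not contain $\Z^2$.
\end{thm}

Recall that a compact orientable 3-manifold is irreducible if cutting it along disjoint two-sided incompressible surfaces leaves irreducible pieces. Recall also that an automorphism of a simplicial tree with no fixed point preserves a unique line, its \emph{axis}, and translates along it.

\subsection{Collars}
We use two elementary facts to recognise covers.

\begin{rem}\label{surface}
Let $c$ be a boundary component of a connected surface $\Sigma$, possibly non-compact, such that $\pi_1(c)\to\pi_1(\Sigma)$ is an isomorphism. Then $c\cup\Int\Sigma\cong c\times[0,\infty)$. Indeed, cap off $c\cup\Int\Sigma$ with a disk if $c$ is a circle, or double it if $c$ is a line. The result is a plane, and the Schoenflies Theorem applies.
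\end{rem}

\begin{lem}\label{collars}
Let $W$ be a 3-manifold without boundary that is the union of open sets $U_0\subset U_1\subset\cdots$. Suppose that, for each $k\geq1$, a properly embedded two-sided surface $F_k\subset U_k$ cuts $U_k$ into $U_{k-1}\cup F_k$ and a product $F_k\times[0,\infty)$. Then $W\cong U_0$.
\end{lem}

\begin{proof}
Given a compact $K\subset U_{k-1}$, there is a homeomorphism $U_{k-1}\to U_k$ that is the identity on $K$: take a closed collar $F_k\times[-1,0]$ in $U_{k-1}\cup F_k$ missing $K$, and stretch $F_k\times[-1,0)$ over $F_k\times[-1,\infty)$.

Choose increasing sequences of compact sets $K_k\subset U_0$ and $K'_k\subset U_{k-1}$ whose interiors cover $U_0$ and $W$ respectively. Let $f_0$ be the identity of $U_0$ and let $f_k=h_k\circ f_{k-1}$, where $h_k\colon U_{k-1}\to U_k$ is a homeomorphism that is the identity on $f_{k-1}(K_k)\cup K'_k$. For $j\geq k$ we have $f_j=f_k$ on $K_k$ and $f_j^{-1}=f_k^{-1}$ on $K'_k$. So $f_j$ and $f_j^{-1}$ converge to mutually inverse continuous maps between $U_0$ and $W$.
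\end{proof}

\section{Construction of the Example}

Let $D\subset\C$ be the closed unit disk and consider the solid torus
\[
V=(D\times\R)\big/\big((z,t)\sim(e^{2\pi i/3}z,\,t+1)\big),\qquad \pi_1(V)=\langle\delta\rangle .
\]
Choose disjoint closed arcs $J_1,J_2,\dots$ in $\{e^{i\theta}:0<\theta<2\pi/3\}$. The strips $J_k\times\R$ project to disjoint annuli $A_k\subset\partial V$ whose cores represent $\gamma=\delta^3$.

Let $P_1,P_2,\dots$ be compact oriented pairs of pants. Glue the three annuli $\partial P_i\times[0,1]$ to $A_{3i-2},A_{3i-1},A_{3i}$ so that each oriented component of $\partial P_i$ represents $\gamma$. In each gluing, choose the direction of the $[0,1]$ factor so that the orientations of $V$ and $P_i\times[0,1]$ fit together. Set
\[
M_n=V\cup\bigcup_{i\leq n}\big(P_i\times[0,1]\big),\qquad M=\bigcup_{n\geq1}\Int M_n .
\]
Each $M_n$ is a compact oriented 3-manifold, and $M$ is an oriented 3-manifold in which the $\Int M_n$ are nested open sets.

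We call the open annuli $\Int A_k$ \emph{walls}. They form a locally finite family and cut $M$ into \emph{pieces}: the \emph{binding} $B=\Int V\cup\bigcup_k\Int A_k$ and the \emph{pages} $P_i\times(0,1)$. We use the same words for the components of their preimages in any cover of $M$. Each wall lies between a binding and a page and is $\pi_1$-injective in both. Thus $G=\pi_1(M)$ is the fundamental group of a graph of groups, the pieces and the $\Int M_n$ are $\pi_1$-injective, and
\begin{equation}\label{pres}
G=\big\langle\,\delta,\ s_i,\ t_i\ (i\geq1)\ \big|\ \gamma\,(s_i\gamma s_i^{-1})(t_i\gamma t_i^{-1})=1\,\big\rangle,\qquad\gamma=\delta^3 .
\end{equation}

We check, in this order, that:
\begin{enumerate}
\item[(i)] $G$ has no divisible elements;
\item[(ii)] $M$ is locally hyperbolic;
\item[(iii)] $G$ is not the fundamental group of a hyperbolic 3-manifold.
\end{enumerate}

Let $T$ be the tree dual to the walls in the universal cover of $M$. Each edge joins a binding vertex to a page vertex. The group $G$ acts on $T$ preserving the two types of vertices, and the vertex stabilisers are free of rank one or two.

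\begin{lem}\label{nodivis}
Every $g\in G\setminus\{1\}$ fixes at most one binding vertex and has infinite cyclic centraliser. In particular, $G$ has no divisible elements and does not contain $\Z^2$.
\end{lem}

\begin{proof}
The edges at a page vertex correspond to the boundary lines of the universal cover of a pair of pants. Realise this cover as a convex subset of $\mathbb H^2$ with geodesic boundary. A non-trivial deck transformation preserves only one geodesic, so $g$ fixes at most one edge at each page vertex. A path between two binding vertices passes through a page vertex. Hence the subtree $\Fix(g)$ is empty, is a single page vertex, or contains exactly one binding vertex.

In the last two cases the centraliser $Z$ of $g$ fixes that vertex. It is then the centraliser of $g$ in a free group, so it is infinite cyclic. In the first case $Z$ acts by translations on the axis of $g$. This action is faithful, since the axis contains more than one binding vertex, so again $Z$ is infinite cyclic. The last assertion follows because $Z$ contains every root of $g$ and every abelian subgroup containing $g$.
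\end{proof}

\begin{lem}\label{lochyp}
The manifold $M$ is locally hyperbolic.
\end{lem}

\begin{proof}
The incompressible annuli $A_1,\dots,A_{3n}$ cut $M_n$ into handlebodies, so $M_n$ is irreducible. By Lemma \ref{nodivis} and Theorem \ref{thurston} it is hyperbolizable. Every finitely generated subgroup of $G$ lies in some $\pi_1(M_n)$, and covers of hyperbolic manifolds are hyperbolic. So it is enough to show that the cover $W\to M$ corresponding to $\pi_1(M_n)$ is homeomorphic to $\Int M_n$.

Lift $\Int M_n$ homeomorphically to an open set $U_0\subset W$ with $\pi_1(U_0)=\pi_1(W)$. It consists of $3n$ walls and the interiors of $n+1$ pieces. As every loop in $W$ is homotopic into $U_0$, the graph dual to the walls of $W$ becomes a tree when the subgraph corresponding to $U_0$ is collapsed. We can therefore list the remaining pieces as $Q_1,Q_2,\dots$ so that each $Q_k$ meets the earlier pieces, including those of $U_0$, in exactly one wall $F_k$. The open sets
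\[
U_k=U_{k-1}\cup F_k\cup\Int Q_k
\]
exhaust $W$. By Lemma \ref{collars}, the following claim gives $W\cong U_0$.

\head{Claim:} $F_k\cup\Int Q_k\cong F_k\times[0,\infty)$.

\medskip\noindent\emph{Proof of Claim:}
By van Kampen's Theorem, $\pi_1(U_k)=\pi_1(U_{k-1})*_{\pi_1(F_k)}\pi_1(Q_k)$, where $\pi_1(F_k)$ injects into both factors. So the groups $\pi_1(U_k)$ form an increasing sequence with union $\pi_1(W)=\pi_1(U_0)$, and they are all equal. The factors of an amalgam intersect in the amalgamated subgroup, so $\pi_1(Q_k)=\pi_1(F_k)$.

Next, $Q_k=\Sigma\times L$ for a surface $\Sigma$ and a line or circle $L$. If $Q_k$ is a page, then $\Sigma$ is a cover of some $P_i$ and $L=(0,1)$. If $Q_k$ is a binding, then $\pi_1(Q_k)=\pi_1(F_k)$ maps into $\langle\delta^3\rangle\subset\pi_1(B)$, so $Q_k$ covers the triple cover of $B$. This triple cover is $\Sigma\times\R/3\Z$, where $\Sigma$ is $\Int D$ together with some open arcs of $\partial D$, so again $Q_k=\Sigma\times L$. In both cases $F_k=c\times L$ for a component $c$ of $\partial\Sigma$, and $\pi_1(c)=\pi_1(\Sigma)$. The claim now follows from Remark \ref{surface}.
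\end{proof}

We turn to (iii). Put $u_i=s_i\gamma s_i^{-1}$. By \eqref{pres},
\begin{equation}\label{conj}
u_i\text{ is conjugate to }\gamma\qquad\text{and}\qquad\gamma u_i\text{ is conjugate to }\gamma^{-1}.
\end{equation}

\begin{lem}\label{distinct}
No $u_i$ commutes with $\gamma$, and $\gamma^ku_i\gamma^{-k}\neq u_j$ for all $k\in\Z$ and $i\neq j$.
\end{lem}

\begin{proof}
Let $v$ be the binding vertex with stabiliser $\langle\delta\rangle$. Killing $\delta$ in \eqref{pres} gives the free group on the $s_i,t_i$, so $v,s_1v,s_2v,\dots$ lie in distinct $\langle\delta\rangle$-orbits. By Lemma \ref{nodivis}, the only binding vertex fixed by $\gamma$ is $v$, and the only one fixed by $u_i$ is $s_iv$. If $\gamma$ commuted with $u_i$, it would fix $s_iv\neq v$. If $\gamma^ku_i\gamma^{-k}=u_j$, then $\gamma^ks_iv=s_jv$, so $i=j$.
\end{proof}

\begin{lem}\label{parabolic}
If $G$ is embedded in $\Isom(\bH)$ as a discrete subgroup acting freely, then $\delta$ is a parabolic element of $\mathrm{PSL}_2(\C)$.
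\end{lem}

\begin{proof}
By \eqref{pres} a product of nine conjugates of $\delta$ is trivial, so $\delta$ preserves orientation, and so do the $u_i$. Since $\delta$ has no fixed point in $\bH$, it is parabolic or loxodromic. Suppose that it is loxodromic. After a conjugation we can write
\[
\gamma=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\quad|\lambda|>1,
\qquad
u_i=\begin{pmatrix}a_i&b_i\\c_i&d_i\end{pmatrix}.
\]
The modulus of the trace is invariant under inversion and under conjugation in $\Isom(\bH)$, so \eqref{conj} gives
\[
|a_i+d_i|=|\lambda a_i+\lambda^{-1}d_i|=|\tr\gamma| .
\]
As $\lambda\neq\lambda^{-1}$, the sequences $a_i$ and $d_i$ are bounded, and hence so is $b_ic_i=a_id_i-1$. Now
\[
\gamma^ku_i\gamma^{-k}=\begin{pmatrix}a_i&\lambda^{2k}b_i\\ \lambda^{-2k}c_i&d_i\end{pmatrix}.
\]
If $b_i\neq0$, choose $k_i$ with $1\leq|\lambda^{2k_i}b_i|<|\lambda|^2$; then $|\lambda^{-2k_i}c_i|\leq|b_ic_i|$. If $b_i=0$, choose $k_i$ with $|\lambda^{-2k_i}c_i|\leq1$. The elements $\gamma^{k_i}u_i\gamma^{-k_i}$ then have bounded entries, and by Lemma \ref{distinct} they are pairwise distinct. This contradicts discreteness.
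\end{proof}

The Theorem of the Introduction is now a consequence of the following statement.

\begin{thm}
The orientable 3-manifold $M$ is locally hyperbolic, $\pi_1(M)$ has no divisible elements, and no hyperbolic 3-manifold has fundamental group isomorphic to $\pi_1(M)$.
\end{thm}

\begin{proof}
The first two assertions are Lemmas \ref{lochyp} and \ref{nodivis}. If the third fails, then $G$ embeds in $\Isom(\bH)$ as a discrete subgroup acting freely. By Lemma \ref{parabolic} and \eqref{conj}, the elements $\delta$, $u_1$ and $\delta^3u_1$ are parabolic. After a conjugation and a choice of sign,
\[
\delta=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
u_1=\begin{pmatrix}a&b\\c&d\end{pmatrix},\quad a+d=2,
\]
so that $\tr(\delta^ku_1)=2+kc$. If $c=0$, then $a=d=1$ and $u_1$ commutes with $\gamma$, contrary to Lemma \ref{distinct}. Hence $\tr(\delta^3u_1)=2+3c=\pm2$ forces $c=-4/3$, and
\[
\tr(\delta u_1)=2-\tfrac43=\tfrac23 .
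\]
Thus $\delta u_1$ is a non-trivial elliptic element. It fixes a point of $\bH$, which contradicts the freeness of the action.
\end{proof}

\end{document}
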